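# An optimal moment analysis of muon $g-2$: two-sided bounds on $a_\mu^{\rm had}$ and their exact rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely the Mellin-Barnes moments of the hadronic spectral function fix $a_\mu^{\rm had}$. The partial sums of the usual moment expansion are upper bounds whose error scales as $\kappa^{2N}$, where $\kappa=2m_\mu/\sqrt{s_0}$ and $s_0$ is the threshold. The expansion therefore diverges once the $\pi^0\gamma$ channel is included. We replace it by the best possible upper and lower bounds that can be formed from the same $2N+1$ moments. These converge for every threshold. Their distance is $O(q^N/\sqrt N)$ with $q=[(\sqrt{1+\kappa}-1)/(\sqrt{1+\kappa}+1)]^2$, and we prove that no method using these moments can improve this order. The error factor per order drops from 0.573 to 0.0196 for the $\pi\pi$ threshold, and from 2.45 to 0.0535 for the $\pi^0\gamma$ threshold. The logarithmic moments are essential: $n$ Taylor coefficients alone leave an uncertainty of exact order $n^{-4}$.

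## 1. Introduction to the moment problem for $a_\mu^{\rm had}$

Moments of the hadronic vacuum polarization (HVP) offer a compact way to compare lattice QCD with $e^+e^-$ data and to evaluate $a_\mu^{\rm had}$. Put $w=m_\mu^2/s$ and $w_0=m_\mu^2/s_0=\kappa^2/4$. The ratio $R$ defines a positive measure $d\nu=\frac{\alpha}{3\pi}R\,dw$ on $[0,w_0]$, and

$$
a_\mu^{\rm had}=\frac\alpha\pi\int k(w)\,d\nu ,\qquad k(w)=\int_0^1\frac{x^2(1-x)\,dx}{1-x+wx^2}. \tag{1}
$$

The moments introduced by de Rafael [2] are

$$
{\cal M}(-n)=\int w^n\,d\nu,\qquad \tilde{\cal M}(-n)=\int w^n\ln w\,d\nu . \tag{2}
$$

His approximation of order $N$,

$$
a_\mu^{\rm had}(N)=\frac\alpha\pi\Big[\tfrac13{\cal M}(0)+\tfrac{25}{12}{\cal M}(-1)+\tilde{\cal M}(-1)+\tfrac{97}{10}{\cal M}(-2)+6\tilde{\cal M}(-2)+\cdots\Big], \tag{3}
$$

uses the $2N+1$ moments belonging to the space

$$V_N={\rm span}\{1,\ w^n,\ w^n\ln w:\ 1\le n\le N\}.$$

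The case $N=0$ is the upper bound of Bell and de Rafael [3]. Benayoun, David, DelBuono and Jegerlehner [1] evaluated (3) through $N=4$ and found good numerical convergence. They also showed how to extract the $\tilde{\cal M}(-n)$ from a Padé improved, truncated HVP function.

Other methods use only the Taylor moments ${\cal M}(-n)$. Padé approximants converge because the subtracted HVP function divided by $Q^2$ is a Stieltjes function [4]. The Mellin-Barnes approximants of Refs. [5,6] also incorporate the QCD value of $R(\infty)$ and perform very well in numerical tests. Positivity bounds on $a_\mu^{\rm had}$ have been derived from finite energy sum rules [7], and convex optimization now yields bounds on general spectral integrals from given Euclidean data [8–11]. To our knowledge, none of these works determines the accuracy attainable with a given number of moments.

Let $\Delta_N$ be the length of the range of (1) over all positive measures on $[0,w_0]$ that share the $2N+1$ moments of $\nu$. Weight at $w=0$ stands for spectral weight moved to infinite energy. We shall find the endpoints of this range and prove

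$$
\boxed{\ \Delta_N\le C\,{\cal M}(0)\,\frac{q^N}{\sqrt N},\qquad q=\left(\frac{\sqrt{1+\kappa}-1}{\sqrt{1+\kappa}+1}\right)^{2}\ } \tag{4}
$$

for every spectrum and all $N\ge1$, with $C$ depending only on $\kappa$. The bound is sharp in two senses:

$$
\Delta_N\ge C'r\,\frac{q^N}{\sqrt N}\quad\text{if } R\ge r>0\text{ for all } s\ge s_0,\qquad\quad \lim_{N\to\infty}\Delta_N^{1/N}=q\quad\text{under (P)}. \tag{5}
$$

Here $C'>0$ depends only on $\kappa$, and (P) is the physical condition that $R$ is bounded and $\inf_{s\ge s_1}R(s)>0$ for every $s_1>s_0$. It allows $R$ to vanish at threshold. Table 1 compares the rates.

**Table 1.** Asymptotic error factor per order.

| threshold $s_0$ | expansion (3): $\kappa^2$ | optimal bounds: $q$ |
|---|---|---|
| $4m_\pi^2$ | 0.573 | 0.0196 |
| $m_{\pi^0}^2$ | 2.45 (divergent) | 0.0535 |

In Sect. 2 we analyse (3) and construct the optimal bounds. Sect. 3 expresses their input in terms of the Euclidean correlator and treats Taylor moments alone. Equations (4) and (5) are proved in Sect. 4, and Sect. 5 concludes. We write $\lesssim$ and $\asymp$ for one-sided and two-sided estimates with positive constants independent of the order.

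## 2. A two-sided moment analysis of $a_\mu^{\rm had}$

### 2.1 Sign and size of the truncation error

With $\Lambda(\lambda)=\lambda(\lambda+1)(\lambda+2)(\lambda+3)$, the Mellin-Barnes representation of Ref. [2] reads

$$
k(w)=\frac1{2\pi i}\int_{{\rm Re}\,\lambda=-1/2}\Phi(\lambda)\,w^\lambda d\lambda,\qquad
\Phi(\lambda)=-\frac{\Gamma(2\lambda+3)\,\Gamma(1-\lambda)^2}{\Lambda(\lambda)}=-\frac{\pi^2\,b(\lambda)}{\sin^2\pi\lambda}, \tag{6}
$$

where

$$
b(\lambda)=\frac{\Gamma(2\lambda+3)}{\Gamma(\lambda)\Gamma(\lambda+4)}=\frac{4^{\lambda+1}}{\sqrt\pi}\,\lambda(\lambda+1)\,\frac{\Gamma(\lambda+3/2)}{\Gamma(\lambda+4)} .
$$

The function $\Phi$ decays exponentially in vertical strips. Moving the contour past the poles $0,\dots,N$ produces the kernel of (3),

$$
S_N(w)=\frac13+\sum_{n=1}^NT_n(w),\qquad T_n(w)=b(n)\,w^n\Big[\ln w+\frac{b'(n)}{b(n)}\Big].
$$

Two sign properties follow from one observation. Each of $\Gamma(2\lambda+3)$, $\Gamma(N+1-\lambda)$ and $1/(\lambda-\lambda_0)$ has the form $\int_0^\infty f(w)w^{-\lambda-1}dw$ with $f\ge0$. The respective densities and half-planes are

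- $\frac12w^{-3/2}e^{-1/\sqrt w}$, for ${\rm Re}\,\lambda>-3/2$;
- $w^{N+1}e^{-w}$, for ${\rm Re}\,\lambda<N+1$;
- $w^{\lambda_0}{\bf 1}_{w>1}$, for ${\rm Re}\,\lambda>\lambda_0$.

The inverse transform of a product of these factors is a multiplicative convolution of their densities. It is strictly positive if a Gamma factor is present.

We use $\Gamma(1-\lambda)\prod_{n=1}^N(n-\lambda)=\Gamma(N+1-\lambda)$. For all $w>0$ it gives

$$
e_N(w)\equiv S_N(w)-k(w)=\frac1{2\pi i}\int_{{\rm Re}\,\lambda=N+\frac12}\frac{\Gamma(2\lambda+3)\Gamma(N+1-\lambda)^2}{\Lambda(\lambda)\prod_{n=1}^N(\lambda-n)^2}\,w^\lambda d\lambda>0. \tag{7}
$$

Next let $\delta=w\,d/dw$ and $L=\delta\prod_{n=1}^N(\delta-n)^2$, an operator whose null space is $V_N$. Then

$$
Lk(w)=-\frac1{2\pi i}\int_{{\rm Re}\,\lambda=-\frac12}\frac{\Gamma(2\lambda+3)\Gamma(N+1-\lambda)^2}{(\lambda+1)(\lambda+2)(\lambda+3)}\,w^\lambda d\lambda<0 . \tag{8}
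$$

By (7), every $a_\mu^{\rm had}(N)$ is an upper bound. To estimate its error, note that $|\sin\pi\lambda|=\cosh(\pi\,{\rm Im}\,\lambda)$ on the contour in (7). The ratio $\Gamma(\lambda+3/2)/\Gamma(\lambda+4)$ is a multiple of a Beta integral and is bounded there. Hence $e_N(w)\lesssim N^2(4w)^{N+1/2}$.

Conversely, $b(n)^{1/n}\to4$ and $b'(n)/b(n)\to\ln4$. On a compact interval in $(0,1/4)$ the $T_n$ are eventually negative, so $e_N=e_{N+1}-T_{N+1}>|T_{N+1}|$. On a compact interval in $(1/4,\infty)$ they are eventually positive, so $e_N=e_{N-1}+T_N>T_N$. Choosing such intervals arbitrarily close to $w_0$, we obtain under (P)

$$
\lim_{N\to\infty}\big[a_\mu^{\rm had}(N)-a_\mu^{\rm had}\big]^{1/N}=\kappa^2 . \tag{9}
$$

This reflects the familiar radius of convergence $w=1/4$ of the kernel series. Since $m_{\pi^0}<2m_\mu$, the expansion (3) diverges to $+\infty$ for the full hadronic spectrum. The effect is hidden at low orders because the $\pi^0\gamma$ weight is small. It is already visible in the moments listed in Ref. [1], where ${\cal M}(-11)/{\cal M}(-10)\approx0.43$ exceeds $1/4$.

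### 2.2 The optimal bounds

We follow the classical Markov-Krein construction [12]. The property of the $g-2$ kernel that makes it applicable is (8).

Count zeros in $(0,\infty)$ with multiplicity, and count a zero at $w=0$ once. If a function $f$, continuous on $[0,\infty)$ and smooth on $(0,\infty)$, has $m$ zeros, then by Rolle's theorem $\delta f$ has at least $m-1$ positive zeros. Each factor $\delta-n=w^{n+1}\frac{d}{dw}w^{-n}$ loses at most one more. Thus *if $f$ has $2N+2$ zeros, $Lf$ vanishes somewhere in $(0,\infty)$*.

A nonconstant $p\in V_N$ has at most $2N$ zeros. Indeed, $\delta p$ is an exponential polynomial in $\ln w$ with $2N$ coefficients, so it has at most $2N-1$ real zeros. Therefore $V_N$ is a Chebyshev space, and Hermite interpolation with $2N+1$ conditions has a unique solution in it.

We can now use the theorem on principal representations ([12], Chap. II). For a Chebyshev space of dimension $2N+1$ on $[0,w_0]$ and a positive measure of infinite support, it provides two unique positive measures with the same moments:

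- $\nu_N^+$, supported at $0$ and at $N$ interior points;
- $\nu_N^-$, supported at $w_0$ and at $N$ interior points.

Let $p^\pm\in V_N$ interpolate $k$ at the atoms of $\nu_N^\pm$, simply at the endpoint and doubly at the interior points. Let $\Omega^\pm$ be $w^{N+1}$ minus its interpolant at the same nodes. Since $L\Omega^\pm=(N+1)(N!)^2w^{N+1}>0$, the functions $\Omega^\pm$ have exactly the $2N+1$ prescribed zeros. They are positive at large $w$. It follows that $\Omega^+\ge0$ and $\Omega^-\le0$ on $[0,w_0]$.

Take any $w_*>0$ that is not a node, and choose $\gamma$ so that $k-p^\pm-\gamma\Omega^\pm$ vanishes at $w_*$. This function has $2N+2$ zeros, so $Lk=\gamma L\Omega^\pm$ at some point. By (8), $\gamma<0$. Hence

$$
p^-(w)\le k(w)\le p^+(w),\qquad 0\le w\le w_0 . \tag{10}
$$

Integrate (10) against any positive measure with the given moments. The integral of $p^\pm$ is fixed by the moments, and it equals $\int k\,d\nu_N^\pm$. We obtain

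$$
a_N^-\le a_\mu^{\rm had}\le a_N^+,\qquad a_N^\pm=\frac\alpha\pi\int k\,d\nu^\pm_N . \tag{11}
$$

Both bounds are attained, so $\Delta_N=a_N^+-a_N^-$, and the intervals are nested as $N$ grows. Integrating (7) against $\nu_N^+$ gives $a_N^+<a_\mu^{\rm had}(N)$: the new upper bound improves on (3) at every order $N\ge1$.

By uniqueness, $\nu_N^+$ does not change when the interval is enlarged, so $a_N^+$ requires no knowledge of the threshold. At first order it is explicit:

$$
a_\mu^{\rm had}\le\frac\alpha\pi\left[\frac{{\cal M}(0)}3+{\cal M}(-1)\,\frac{k(\bar w)-\frac13}{\bar w}\right],\qquad \bar w=\exp\frac{\tilde{\cal M}(-1)}{{\cal M}(-1)} . \tag{12}
$$

The proof of (10) holds for any choice of the interior nodes. Once they are fixed, the bounds are linear in the moments, and errors can be propagated in the usual way.

As an illustration we take the "HLS + remainder" central values of Ref. [1]. In units of $10^{-5}$ they are

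$$
{\cal M}(0)=10.1073,\quad {\cal M}(-1)=0.23760,\quad {\cal M}(-2)=0.009007,
$$
$$
\tilde{\cal M}(-1)=-0.83035,\quad \tilde{\cal M}(-2)=-0.027503 .
$$

The bounds in Table 2 were obtained by hand and are rounded. No proof depends on them.

**Table 2.** Bounds in units of $10^{-10}$ for $s_0=m_{\pi^0}^2$. Atoms are listed as (position $w$; weight in units of $10^{-5}$). The last column is from Ref. [1].

| bound | atoms | value | expansion (3) |
|---|---|---|---|
| $a_1^+$ | (0; 2.280), (0.03036; 7.827) | 682.5 | 704.69 |
| $a_1^-$ | (0.02104; 10.065), (0.6128; 0.0422) | 677.6 | |
| $a_2^+$ | (0; 0.794), (0.01886; 8.170), (0.07305; 1.143) | 680.9 | 686.65 |
| $a_2^-$ | (0.01153; 6.872), (0.04876; 3.235), (0.6128; 0.00108) | 680.7 | |

With five moments the interval is narrower than $0.2\times10^{-10}$. The partial sum built from nine moments, $681.48\times10^{-10}$, still lies about $0.6\times10^{-10}$ above it. The experimental error of about $4\times10^{-10}$ is not included in the table.

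The direct integral quoted in Ref. [1], $681.77(3.14)\times10^{-10}$, slightly exceeds even that partial sum. By (7), the published central values are therefore not exactly those of a single spectrum, although they agree well within errors.

## 3. Moments obtained from the Euclidean correlator

### 3.1 The logarithmic moments as time moments

The input of (11) is directly accessible on the lattice. The correlator in the time-momentum representation [13] is

$$G(t)=\frac1{12\pi^2}\int dE\,E^2R(E^2)\,e^{-Et}.$$

Integration over $t$ gives the Mellin relation of Greynat and de Rafael [14],

$$
{\cal M}(-\lambda)=\frac{8\pi\alpha\,m_\mu^{2\lambda+2}}{\Gamma(2\lambda+5)}\int_0^\infty dt\,t^{2\lambda+4}\,G(t),\qquad\lambda\ge0 .
$$

Its derivative at $\lambda=n\ge1$, with $\psi=\Gamma'/\Gamma$, is

$$
\tilde{\cal M}(-n)=\frac{16\pi\alpha\,m_\mu^{2n+2}}{(2n+4)!}\int_0^\infty dt\,t^{2n+4}\,\big[\ln(m_\mu t)-\psi(2n+5)\big]\,G(t). \tag{13}
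$$

This immediate consequence of Ref. [14] makes the infrared regulator and the Padé step of Ref. [1] unnecessary.

### 3.2 The limit of methods based on Taylor moments

Let $\Delta_n^{\rm T}$ be the length of the range of (1) when only ${\cal M}(0),\dots,{\cal M}(-n)$ are given. We show that under (P)

$$
\Delta_n^{\rm T}\asymp n^{-4}, \tag{14}
$$

with constants depending on $R$. Put $u=x^2/(1-x)$ in (1). Then $k(w)=\int d\eta(u)/(1+uw)$ with $d\eta=x^2dx$. The quantity $u^2\,d\eta/du=x^5/(2-x)$ increases from 0 to 1.

For the upper estimate, let $Y_u$ be a polynomial of degree at most $j=\lfloor n/2\rfloor$ with $Y_u(-1/u)=1$. Then

$$
\frac{1-Y_u^2}{1+uw}\le\frac1{1+uw}\le\frac{1+uwY_u^2}{1+uw}.
$$

The outer members are polynomials of degree at most $n$, and they differ by $Y_u^2$. Hence $\Delta_n^{\rm T}\le\frac\alpha\pi\int d\eta\int Y_u^2\,d\nu$. Expanding in Legendre polynomials $P_i$ gives

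$$
\min_{Y_u}\int_0^{w_0}Y_u^2\,dw=\frac{w_0}{\sum_{i\le j}(2i+1)P_i\big(1+\frac{2}{uw_0}\big)^2}\lesssim\min(n^{-2},\,u^2n^{-6}),
$$

because $P_i(1+2\epsilon)\ge\max(1,i(i+1)\epsilon)$. Since $R$ is bounded and $d\eta\le du/u^2$, splitting the integral at $u=n^2$ yields $\Delta_n^{\rm T}\lesssim n^{-4}$.

For the lower estimate, fix $w_1<w_0$ and $r>0$ with $R\ge r$ on $(0,w_1]$. Add $rP_l(2w/w_1-1)$ to $R$ on this interval, with $l=n+1\ge4$. Positivity and the given moments are preserved. By Rodrigues' formula, the modulus of the change in $a_\mu^{\rm had}$ is a fixed multiple of

$$
\int d\eta(u)\int_0^1dx\,\frac{[\tau x(1-x)]^l}{(1+\tau x)^{l+1}},\qquad\tau=uw_1 .
$$

Keep only the region $l^2\le\tau\le2l^2$, $1/l\le x\le2/l$. There the integrand is $\gtrsim l^{-1}$, the $x$ range has length $l^{-1}$, and the $\eta$ measure is $\gtrsim l^{-2}$. This proves (14).

Prescribing $R(\infty)$ does not change the lower estimate. Halve the perturbation, remove it on $(0,\epsilon)$, and restore its vanishing moments by a correction supported in $[w_1/2,w_1]$. At fixed $n$ this correction tends uniformly to zero with $\epsilon$. Thus the approximants of Refs. [4–6], when built from Taylor moments and $R(\infty)$, cannot guarantee an error smaller than order $n^{-4}$, however accurate they may be for a particular spectrum.

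## 4. How fast can a moment method converge?

Two positive measures with the same moments have the same total mass ${\cal M}(0)$ and give the same integral for each $p\in V_N$. Consequently

$$
\Delta_N\le\frac{2\alpha}\pi\,{\cal M}(0)\sup_{[0,w_0]}|k-p| . \tag{15}
$$

We construct a suitable $p$ by inserting a Blaschke product into the Mellin-Barnes integral. Such products are a standard tool of Müntz approximation [15]. Define

$$
B_N(\lambda)=\prod_{n=1}^N\Big(\frac{\lambda-n}{\lambda+n}\Big)^2,\qquad
H_N(\lambda)=-\Phi(\lambda)B_N(\lambda)=\frac{\Gamma(2\lambda+3)\,\Gamma(N+1-\lambda)^2}{\Lambda(\lambda)\prod_{n=1}^N(\lambda+n)^2}.
$$

The function $H_N$ is analytic for $0<{\rm Re}\,\lambda<N+1$. The contour can therefore be moved to a saddle point.

### 4.1 An explicit error bound

Take a noninteger $c\in(0,N+1)$, and set $\lambda=c+iv$ and $x=w/w_0\in(0,1]$. Let $\varphi(z)$ be either $(z+c)^{-1}$ or $(z+1)^{-1/2}$, and put

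$$
r_\lambda(x)=\frac{B_N(\lambda)}{\varphi(\lambda)}\int_{-\infty}^\infty\frac{dy}{2\pi}\,\frac{\varphi(iy)\,x^{iy}}{B_N(iy)\,(\lambda-iy)} . \tag{16}
$$

Close the contour to the right in $z=iy$. The pole at $z=\lambda$ gives $x^\lambda$, and the double poles at $z=1,\dots,N$ give an element of $V_N$. Thus $x^\lambda-r_\lambda(x)\in V_N$.

Now move the contour in (6) to ${\rm Re}\,\lambda=c$ and replace $x^\lambda$ by $x^\lambda-r_\lambda(x)$. Together with the residues $S_{\lfloor c\rfloor}$, this defines a real function $p\in V_N$ with

$$
k(w)-p(w)=\int_{-\infty}^\infty\frac{dv}{2\pi}\,\Phi(\lambda)\,w_0^\lambda\,r_\lambda(x). \tag{17}
$$

Choose first $\varphi=(z+c)^{-1}$. Since $|B_N(iy)|=1$, the Cauchy-Schwarz inequality gives

$$|r_\lambda|\le|B_N(\lambda)|\,\frac{|\lambda+c|}{2c}\le|B_N(\lambda)|\,\frac{|\lambda|}{c}.$$

We bound every factor of $\lambda H_N(\lambda)$, except $\Gamma(N+1-\lambda)^2$, by its value at $v=0$. For the remaining factor we use Parseval's formula $\int\frac{dv}{2\pi}|\Gamma(A+iv)|^2=4^{-A}\Gamma(2A)$ with $A=N+1-c$. The result is $\sup|k-p|\le\varepsilon_N(c)$, where

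$$
\varepsilon_N(c)=w_0^cH_N(c)\,\frac{\Gamma(2A)}{4^A\Gamma(A)^2}
=\frac{\kappa^{2c}\,\Gamma(2c+3)\,\Gamma(2N+2-2c)}{4^{N+1}\,\Lambda(c)\prod_{n=1}^N(c+n)^2}. \tag{18}
$$

Hence $\Delta_N\le\frac{2\alpha}\pi{\cal M}(0)\,\varepsilon_N(c)$. By continuity this also holds for integer $c\in(0,N+1)$.

For example, $\varepsilon_4(3)=\kappa^6/1075200$. Nine exact moments with ${\cal M}(0)\approx10.1\times10^{-5}$ then give $\Delta_4<0.07\times10^{-10}$ for the $\pi^0\gamma$ threshold. For the $\pi\pi$ threshold they give $\Delta_4<0.001\times10^{-10}$. Both statements hold whatever the shape of the spectrum.

For $c=\sigma N+O(1)$ with fixed $0<\sigma<1$, Stirling's formula gives

$$
w_0^cH_N(c)\asymp N^{-1/2}e^{Nh(\sigma)},\qquad h(\sigma)=2\sigma\ln\frac{\kappa\sigma^2}{1-\sigma^2}+2\ln\frac{1-\sigma}{1+\sigma}. \tag{19}
$$

One finds $h'=2\ln[\kappa\sigma^2/(1-\sigma^2)]$ and $h''=4/[\sigma(1-\sigma^2)]>0$. The minimum is at

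$$\sigma=(1+\kappa)^{-1/2},\qquad e^{h(\sigma)}=q,$$

and we fix this value of $\sigma$ from now on. Since $\Gamma(2A)/[4^A\Gamma(A)^2]\asymp\sqrt N$, we have $\varepsilon_N(c)\asymp q^N$.

### 4.2 An oscillatory integral

The factor $N^{-1/2}$ in (4) and the lower bound (5) both rest on one estimate. Let

$$\omega(y)=\frac{N}{(1+|y|)^{1/2}(N+|y|)},$$

and suppose that $f\in C^1(\mathbb R)$ satisfies $|f|+(1+|y|)|f'|\le\omega$. Then

$$
\Big|\int_{-\infty}^\infty f(y)\,B_N(iy)^{\pm1}\,x^{iy}\,dy\Big|\le C_0 \tag{20}
$$

with an absolute constant $C_0$, for all $N\ge1$ and $x>0$.

To prove this, write $B_N(iy)=e^{-i\theta(y)}$ with $\theta=4\sum_{n\le N}\arctan(y/n)$. The region $|y|\le1$ contributes at most 2. By symmetry it suffices to treat $y\ge1$ and the phase $\theta(y)-\xi y$ with real $\xi$. There

$$
-\theta''(y)=8\sum_{n=1}^N\frac{ny}{(n^2+y^2)^2}\ge\frac2{y^3}\sum_{n\le\min(N,y)}n\ge\frac12\,\omega(y)^2 .
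$$

Divide the range into intervals $I_j=[2^j,2^{j+1}]$, and set $\omega_j=\omega(2^j)$ and $z_j=2^j\omega_j$. On $I_j$ the supremum and the total variation of $f$ are $\lesssim\omega_j$.

We apply van der Corput's lemma ([16], Chap. VIII). It bounds the integral over an interval by a constant times $\sup|f|+\int|f'|$, multiplied by either of two factors:

- $M^{-1/2}$, if the second derivative of the phase has modulus at least $M$;
- $M^{-1}$, if the first derivative is monotone and has modulus at least $M$.

The first alternative shows that each $I_j$ contributes $O(1)$.

The function $\theta'-\xi$ is strictly decreasing. For all but at most three $j$, there is therefore a neighbouring interval on which it has the same sign as on $I_j$ and smaller modulus. Its change across that neighbour gives $|\theta'-\xi|\gtrsim2^j\omega_j^2$ on $I_j$. The second alternative then bounds the contribution of $I_j$ by $O(1/z_j)$, while the trivial bound is $O(z_j)$.

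Finally, $z_j\asymp\min(2^{j/2},N2^{-j/2})$. The sum $\sum_j\min(z_j,1/z_j)$ is thus dominated by geometric series, uniformly in $N$. This proves (20).

### 4.3 The upper estimate

In (16) now take $\varphi=(z+1)^{-1/2}$ and $c=\lfloor\sigma N\rfloor+\frac12$. Since $c\asymp N$,

$$|\lambda-iy|\gtrsim\frac{N+|y|}{1+|v|/N}.$$

The amplitude $\varphi(iy)/(\lambda-iy)$ therefore satisfies the hypothesis of (20) up to a factor $\lesssim N^{-1}(1+|v|/N)^2$. Including the prefactor $|\lambda+1|^{1/2}$, we obtain

$$
|r_\lambda(x)|\lesssim N^{-1/2}\,(1+|v|/N)^{5/2}\,|B_N(\lambda)| .
$$

The growth in $v$ is absorbed by $|\Lambda(\lambda)|\gtrsim\Lambda(c)(1+|v|/N)^4$. Estimating (17) as before gives

$$\sup|k-p|\lesssim N^{-1/2}\varepsilon_N(c)\asymp \frac{q^N}{\sqrt N}.$$

Together with (15), this proves (4).

### 4.4 The lower estimate

We construct a bounded change of $R$ that none of the moments detects. Put $\chi(z)=N/[(z+1)^{1/2}(z+N)]$ and

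$$
g(x)=\int_{-\infty}^\infty\frac{dy}{2\pi}\,B_{N+1}(iy)\,\chi(iy)\,x^{-iy}.
$$

This function is real, and (20) gives $|g|\le C_1$ with $C_1$ independent of $N$. The product $B_{N+1}\chi$ is analytic for ${\rm Re}\,z>-1$ and is $O(|z|^{-3/2})$ at infinity. Hence $g$ vanishes for $x>1$, and

$$
\int_0^1x^\lambda g(x)\,dx=B_{N+1}(\lambda+1)\,\chi(\lambda+1)=B_N(\lambda)X_N(\lambda),\qquad{\rm Re}\,\lambda>-1,
$$

where

$$
X_N(\lambda)=\chi(\lambda+1)\left[\frac{\lambda(\lambda+1)}{(\lambda+N+1)(\lambda+N+2)}\right]^2 .
$$

The transform has double zeros at $\lambda=0,\dots,N$, so $g$ is orthogonal to $V_N$.

Insert (6) into the integral of $k$ against $g$. The zero of $X_N$ removes the pole of $H_N$ at $\lambda=0$, so the contour may be moved to $c=\sigma N$:

$$
J_N\equiv-\int_0^1k(w_0x)\,g(x)\,dx=\int_{-\infty}^\infty\frac{dv}{2\pi}\,w_0^\lambda H_N(\lambda)X_N(\lambda),\qquad\lambda=c+iv .
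$$

Set $v=\tau\sqrt N$. At fixed $\tau$, Stirling's formula and $h'(\sigma)=0$ give

$$
\frac{w_0^\lambda H_N(\lambda)}{w_0^cH_N(c)}\longrightarrow e^{-h''(\sigma)\tau^2/2}.
$$

Also $\sqrt N X_N(\lambda)$ tends to a positive constant and is uniformly bounded on the line. The modulus of the displayed ratio is at most

$$
\left|\frac{\Gamma(A+iv)}{\Gamma(A)}\right|^2=\prod_{j\ge0}\Big[1+\frac{v^2}{(A+j)^2}\Big]^{-1}\le\frac1{1+v^2/A}\le\frac1{1+\tau^2/2},
$$

because $A=N+1-c\le2N$. Dominated convergence and (19) now yield, for large $N$,

$$
J_N\asymp w_0^cH_N(c)\asymp \frac{q^N}{\sqrt N}.
$$

Suppose that $R\ge r$ above threshold. Then $R+(r/C_1)\,g(w/w_0)$ is nonnegative and has the same $2N+1$ moments as $R$. Its value of $a_\mu^{\rm had}$ differs by $\frac{\alpha^2}{3\pi^2}\,w_0\,(r/C_1)\,J_N$. This proves the first statement in (5) for large $N$. It extends to all $N$ because $\Delta_N$ is nonincreasing.

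Under (P), apply the same construction on $(0,w_1]$ for any $w_1<w_0$. It gives $\liminf\Delta_N^{1/N}\ge q|_{\kappa=2\sqrt{w_1}}$. Letting $w_1\to w_0$ and using (4) proves the second statement.

Any procedure based on the moments, linear or not, returns the same answer for the two spectra just constructed. For at least one of them it errs by at least half the difference of their $a_\mu^{\rm had}$ values. The order in (4) therefore cannot be improved.

## 5. Conclusion

The Mellin-Barnes moments contain much more information on $a_\mu^{\rm had}$ than the expansion (3) extracts. That expansion gives only upper bounds, and it eventually diverges for the physical threshold. The same moments determine the optimal enclosure (11), which converges for every threshold with the sharp rate (4) and obeys the explicit error bound (18). Taylor moments alone allow only the power law (14), so the logarithmic moments are what make geometric convergence possible. They are obtained from the correlator through (13).

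These statements concern the truncation error for exact moments. They provide no new determination of $a_\mu^{\rm had}$, and they do not reduce statistical or finite volume errors. The optimality statements assume that only the moments, the threshold and positivity are used. Further input, such as $R(s)$ above a fixed energy or the full correlator, can give tighter bounds.
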